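\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}

\title{Averaging without Semisimplicity.\\
{\large The Hopf Algebras of Dimension $p^2q$}}
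\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averaging over the regular object is the device by which M\"uger proved semisimplicity of the
center of a spherical fusion category. For a finite dimensional Hopf algebra $H$ an
analogous average is an idempotent whether or not $H$ is semisimple, and it defines an
integer valued trace on the Grothendieck ring. We use this trace to solve the classification
problem for Hopf algebras of dimension $p^2q$, where $p\ne q$ are primes, over an algebraically
closed field of characteristic zero.

Let $H$ be non-semisimple of this dimension, with $q$ odd. We show that (i) the order of the
squared antipode is a power of $p$. (ii) A one dimensional module of order $p$ determines a
corner of the Grothendieck ring which becomes local after completion at $q$. (iii) Its left and
right orbits on the simple modules coincide. (iv) One of $H$, $H^*$ is pointed. The case $q=2$
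of (iv) is due to Hilgemann and Ng. It follows that for all $p\ne q$ there are exactly $5(p-1)$
non-semisimple Hopf algebras of dimension $p^2q$.
\end{abstract}

\section{Introduction}
Suppose that every character of a finite group $G$ is congruent to its degree modulo a prime
above $q$. An element $g\ne1$ has trace zero in the regular representation, whereas the
hypothesis makes this trace congruent to $|G|$. So $G$ is trivial or has at least $q$ elements.
All that is used here is that one and the same trace counts something and is known modulo $q$.
In this paper the same comparison is carried out in the Grothendieck ring of a non-semisimple
Hopf algebra.

Hopf algebras will be finite dimensional over an algebraically closed field of characteristic
zero. We write $G(H)$ for the group of group-like elements of $H$.

\begin{defin}
A Hopf algebra $H$ is pointed if its simple comodules, equivalently the simple modules of
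$H^*$, are one dimensional.
\end{defin}

Our main result is the following.

\begin{theorem}\label{main}
Let $p$ and $q$ be distinct primes and let $H$ be a non-semisimple Hopf algebra of dimension
$p^2q$. Then $H$ or $H^*$ is pointed.
\end{theorem}

The pointed Hopf algebras of dimension $p^2q$ were listed by Andruskiewitsch and Natale
\cite{AN}, and the semisimple ones are known from \cite{Na,ENO,JL}. The theorem therefore
completes the classification in these dimensions, see Section~\ref{sec-appl}.

Let us describe what was known. A Hopf algebra of prime dimension is a group algebra
\cite{Zhu}, and one of dimension $p^2$ is a group algebra or a Taft algebra \cite{Ng02}. Hopf
algebras of dimension $2q$ are semisimple for odd primes $q$ \cite{Ng05}. For a product of two
distinct odd primes semisimplicity was established very recently by Zhen, Liu and Yu
\cite{ZLY}, after partial results such as \cite{Ng04,EG}. In dimension $p^2q$ there are
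non-semisimple examples, not all of them pointed, so the task is to recognize a list. Hilgemann
and Ng \cite{HN} proved Theorem~\ref{main} for $q=2$. Cheng and Ng \cite{CN} proved it in the
dimensions $20$, $28$ and $44$, and showed that a non-semisimple Hopf algebra of dimension $4q$,
$q$ an odd prime, is pointed if it has more than two group-like elements. We use the result of
\cite{HN} and this last statement. The survey \cite{BG} describes the earlier work. The recent
preprint \cite{NW} contains results on dimension $8q$, and we have not determined how far it
overlaps with our case $p=2$. For odd $p$ and $q$ we know of no earlier classification.

The method has a parallel in M\"uger's paper on the quantum double \cite{Mu}. In
\cite[Subsection 3.3]{Mu} one averages over the simple objects, with weights $d_i/\dim\mathcal C$,
and obtains a projection. With its help a trace which vanishes on nilpotent elements is shown to
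be non-degenerate, and semisimplicity follows. In \cite[Section 5]{Mu} the two directions of a
torus are then exchanged in order to compute in the tube algebra. For a non-semisimple Hopf
algebra the categorical global dimension vanishes, but one can still average over the regular
representation of $H^*$ and divide by $\dim H$. The result is an idempotent $E\in H$. Exchanging
the two directions is analogous to reading the pairing of two characters in two ways: the trace
of a module $V$ on $H^*$ is $\dim H$ times the rank of $E$ on $V$. This gives the congruences
modulo $q$ which we need, and the resulting trace is non-degenerate on a corner of the
Grothendieck ring, even over the $q$-adic integers.

Several sources should be named. In the semisimple case the divisibility of these traces
underlies the class equation of Kac and Zhu, cf.\ \cite{Zhu,Lo2}, and Grothendieck rings of
non-semisimple Hopf algebras were studied by Lorenz \cite{Lo1}. Our use of the congruences is
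modelled on Brauer's theory of blocks of defect one \cite{Br} and especially on the work of
Hanaki and Uno on association schemes of prime order \cite{HU}. The vanishing of the trace of
$S^2$ on projective modules is the main tool of \cite{Ng02,EG,Ng05}.

Section~\ref{sec-prel} collects standard facts. In Section~\ref{sec-order} we determine the
primes dividing the order of $S^2$. Section~\ref{sec-aver} introduces the average and studies the
Grothendieck ring at the prime $q$. This is applied in Section~\ref{sec-orb} to the action of a
one dimensional module on the simple modules. Section~\ref{sec-proof} contains the counting
argument and the proof of Theorem~\ref{main}, and Section~\ref{sec-appl} the resulting list.

\section{Preliminaries}\label{sec-prel}
\subsection{Notation and standard facts}
Semisimplicity and pointedness are not affected by extensions of algebraically closed fields, so
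we may work over $\C$. In view of \cite{HN} we assume throughout that $q$ is odd. We fix a
primitive $p$-th root of unity $\zeta$.

Let $H$ be a Hopf algebra of dimension $n$ with antipode $S$, and put $\sigma=S^2$. By
\cite{NZ}, $H$ is free over its Hopf subalgebras, so the dimensions of Hopf subalgebras and Hopf
quotients divide $n$. By \cite{LR}, $H$ is semisimple iff $H^*$ is semisimple iff $\sigma=\id$
iff $\Tr\sigma\ne0$.

The elements of $G(H^*)$ are called characters of $H$ and are identified with the one
dimensional modules. A character $\beta$ defines algebra automorphisms
\[ \sL_\beta(x)=\beta(x_{(1)})x_{(2)},\qquad \sR_\beta(x)=x_{(1)}\beta(x_{(2)}), \]
which commute with each other and with $\sigma$. The pull-backs of a module $V$ along
$\sL_\beta$, $\sR_\beta$, $\sigma$ are $\beta\otimes V$, $V\otimes\beta$, $V^{**}$. A module is
stable under an automorphism if it is isomorphic to its pull-back.

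Let $\Lambda\in H$ be a left integral and $\lambda\in H^*$ a right integral with
$\lambda(\Lambda)=1$, and let $g_0\in G(H)$, $\alpha_0\in G(H^*)$ be the distinguished
group-like elements. They are central in the respective groups. Radford's formulae
\cite{R76,R94} read
\begin{gather}
\sigma^2=\ad(g_0)\circ\sL_{\alpha_0}^{-1}\sR_{\alpha_0},\label{s4}\\
\lambda(xy)=\lambda(\nu(y)x)\ \text{ with }\nu=\sigma\sL_{\alpha_0},\qquad
\lambda\circ\sL_\beta=\beta(g_0)\lambda,\label{naka}\\
\Tr F=\lambda\big(S(\Lambda_{(2)})F(\Lambda_{(1)})\big)\qquad\forall F\in\End_\C(H).\label{trace}
\end{gather}
In (\ref{s4}), $\ad(g_0)$ commutes with $\sL_{\alpha_0}^{-1}\sR_{\alpha_0}$. So a prime dividing
the order of $\sigma^2$ divides the order of $g_0$ or of $\alpha_0$.

We write $P_V$ for the projective cover of a simple module $V$, and $[Y:V]$ for the multiplicity
of $V$ in $Y$. Since $H$ is a Frobenius algebra, $P_V$ is injective and its socle is simple of
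dimension $\dim V$. A simple projective module is $\nu$-stable, because $\nu$ fixes central
elements. Duals are such that
\[ \Hom(Y\otimes V,Z)\cong\Hom(Y,Z\otimes V^*),\qquad
\Hom(V^*\otimes Y,Z)\cong\Hom(Y,V\otimes Z). \]
In particular, the projective module $V^*\otimes P_V$ contains $\bigoplus_\beta P_\beta$ as a
direct summand, where $\beta$ runs over the characters with $V\otimes\beta\cong V$.

For a module $Y$, the elements annihilating all tensor powers of $Y$ form a Hopf ideal. We
denote the quotient by $H_Y$. If $\gamma$ is a Hopf algebra automorphism such that $\gamma(x)$
and $x$ always act in the same way on $Y$, then $\gamma$ induces the identity of $H_Y$.

\subsection{Traces on projective modules}
\begin{lemma}\label{lift}
Let $B$ be an algebra which is a finitely generated module over a field or a complete discrete
valuation ring. Let $\mathcal G$ be a finite group of automorphisms and anti-automorphisms of
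$B$ whose order is invertible in the base ring. Then every $\mathcal G$-fixed idempotent of
$B/\rad B$ lifts to a $\mathcal G$-fixed idempotent of $B$.
\end{lemma}
\begin{proof}
Averaging gives a fixed preimage. The subalgebra which it generates is fixed pointwise and
contains an idempotent preimage.
\end{proof}

\begin{lemma}\label{zero}
Let $H$ be non-semisimple.
\begin{itemize}
\item[(i)] Let $\gamma=\sigma\sL_\beta$ for a character $\beta$, and let $\epsilon$ be an
idempotent fixed by $\gamma$. Then $\gamma$ has trace zero on $H\epsilon$. If the order of
$\gamma$ is a power of $p$, then $p$ divides $\dim H\epsilon$, and $p$ divides $\dim P_V$ for
every $\gamma$-stable simple module $V$.
\item[(ii)] Let $\mathcal G$ be a finite group of algebra automorphisms which fix $\lambda$ and
a primitive idempotent $\epsilon$. Then $\mathcal G$ fixes a non-zero vector in the socle of
$H\epsilon$. Thus, if $H\epsilon$ is not simple, its fixed subspace has dimension at least two.
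\item[(iii)] If the order of $\sigma$ is a power of $p$ and $\dim P_\one=p$, then
$\alpha_0(g_0)\ne1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By (\ref{trace}), the map $y\mapsto\gamma(y)\epsilon$ has trace
\[ \beta(\Lambda_{(1)})\,\lambda\big(S(\Lambda_{(3)})S^2(\Lambda_{(2)})\epsilon\big)
=\beta(\Lambda)\lambda(\epsilon). \]
This is zero since $\Lambda^2=0$. In a vanishing sum of roots of unity of $p$-power order the
number of terms is divisible by $p$. If $V$ is $\gamma$-stable, then $\gamma$ acts on the factor
$\End_\C(V)$ of $H/\rad H$ by conjugation with a diagonalizable matrix. It therefore fixes a
primitive idempotent there, which we lift by Lemma~\ref{lift}.

(ii) The kernel of $\lambda$ contains no non-zero left ideal. Average an element of the socle on
which $\lambda$ does not vanish. A second fixed vector is $\epsilon$.

(iii) Write $P_\one=H\epsilon$ with $\sigma(\epsilon)=\epsilon$. By (i), the $p$ eigenvalues of
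$\sigma$ on $H\epsilon$ have sum zero, so they are distinct. By (ii), $\sigma$ does not fix
$\lambda$. But (\ref{naka}) gives $\lambda\circ\sigma=\alpha_0(g_0)^{-1}\lambda$.
\end{proof}

\begin{lemma}\label{reg}
Let $\gamma$ be a Hopf algebra automorphism of $H$ and let $\xi(x)$ be the trace of
$y\mapsto\gamma(y)x$. Then $\xi^2=\Tr(\gamma)\,\xi$ in $H^*$. In particular,
$\xi(h)\in\{0,\Tr\gamma\}$ for all $h\in G(H)$.
\end{lemma}
\begin{proof}
The bijection $y\otimes z\mapsto yz_{(1)}\otimes z_{(2)}$ of $H\otimes H$ commutes with
$\gamma\otimes\gamma$ and transforms right multiplication by $1\otimes x$ into right
multiplication by $\Delta(x)$. Take traces.
\end{proof}

\begin{lemma}\label{block}
Suppose that no $P_V$ with $\dim V>1$ has a one dimensional composition factor. Then the
composition factors of $P_\one$ are one dimensional, and $|G(H^*)|\dim P_\one$ divides $n$.
\end{lemma}
\begin{proof}
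For a character $\beta$, the number $[P_\beta:V]=\dim\Hom(P_V,P_\beta)$ is the multiplicity in
$P_V$ of the socle of $P_\beta$. It vanishes if $\dim V>1$. Hence $\bigoplus_\beta P_\beta$ is a
sum of blocks. Its modules are those with only one dimensional composition factors. They are
closed under tensor products, so this sum of blocks is a Hopf quotient of $H$.
\end{proof}

\section{The Order of the Antipode}\label{sec-order}
\subsection{Odd dimension}
The next lemma uses the cyclic operator of Connes and Moscovici \cite{CM}, which is also the
rotation behind the higher Frobenius--Schur indicators \cite{KSZ}. We claim no novelty for the
two statements of this subsection.

\begin{lemma}\label{odd}
If $n$ is odd then $\sigma$ has odd order.
\end{lemma}
\begin{proof}
For $a\ge2$ let $M_a$ be the space of coinvariants of the diagonal left action of $H$ on
$H^{\otimes a}$. For $x\in H$ and $y\in H^{\otimes(a-1)}$ we have
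\[ [x\otimes y]=[1\otimes S(x)\cdot y],\qquad [y\otimes\sigma(x)]=[S(x)\cdot y\otimes1] \]
in $M_a$, and $y\mapsto[1\otimes y]$ identifies $H^{\otimes(a-1)}$ with $M_a$. Thus
$C[x\otimes y]=[y\otimes\sigma(x)]$ is a well defined operator, and
$C^a=\sigma^{\otimes(a-1)}$.

Suppose that $\iota=\sigma^k$ has order two. Its trace $t$ is an odd integer. Let $F\subset\C$ be
a finitely generated field over which $H$ is defined, and let $a=2^j$. The $(-1)$-eigenspace of
$\iota^{\otimes(a-1)}$ has dimension $(n^{a-1}-t^{a-1})/2$. On it $C^k$ is an operator defined
over $F$ whose eigenvalues are primitive $2a$-th roots of unity. The dimension is therefore
divisible by $[F(e^{\pi i/a}):F]$, a power of two which tends to infinity with $j$. So
$n^{a-1}-t^{a-1}\to0$ in $\Z_2$. Since $n^a\to1$ and $t^a\to1$, we get $t=n$, that is
$\iota=\id$. This is a contradiction.
\end{proof}

\begin{lemma}\label{pq}
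A Hopf algebra of dimension $pq$ in which $\sigma$ has $p$-power order is semisimple.
\end{lemma}
\begin{proof}
For $p=2$ see \cite{Ng05}. For odd $p$ this is a special case of \cite{ZLY}, with the following
short proof. If $\sigma\ne\id$, then by (\ref{s4}) we may assume, after dualizing, that there is
a group-like element $h$ of order $p$. The idempotent $p^{-1}\sum_ih^i$ generates a left ideal of
dimension $q$, contrary to Lemma~\ref{zero}(i).
\end{proof}

\subsection{Dimension $p^2q$}
\begin{prop}\label{order}
Let $H$ be non-semisimple of dimension $n=p^2q$.
\begin{itemize}
\item[(i)] The order of $\sigma$ is a power of $p$.
\item[(ii)] $|G(H)|$ is not divisible by $p^2$. If $|G(H)|\ge pq$ then $H$ is pointed.
\item[(iii)] If $p$ is odd then $\sigma$ has order $p$. For every character $\alpha$ of order $p$
there are a power $g$ of $g_0$ and an integer $j$ such that
$\sigma=\ad(g)\circ(\sL_\alpha^{-1}\sR_\alpha)^j$.
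\end{itemize}
\end{prop}
\begin{proof}
(i) Let first $p=2$. If $H$ or $H^*$ has more than two group-like elements, it is pointed by
\cite{CN}. It then belongs to the list of \cite{AN} recalled in Section~\ref{sec-appl}, where
$\sigma$ has order two. Otherwise $\sigma^4=\id$ by (\ref{s4}).

Let $p$ be odd. By Lemma~\ref{odd} and (\ref{s4}), $\sigma=\sigma_p\sigma_q$ is the product of its
$p$-part and its $q$-part, and $\sigma_q^q=\id$. Assume $\sigma_q\ne\id$ and put
$T=\Tr\sigma_q\in\Z[\omega]$, where $\omega$ is a primitive $q$-th root of unity. This number is
the same for $H$ and $H^*$, so we may dualize at each step. For a group-like element $h$ of prime
order $r$ let $Q_h$ be the left ideal generated by $r^{-1}\sum_ih^i$. It has dimension $n/r$, and
by Lemma~\ref{reg}
\[ \Tr(\sigma_q|Q_h)=c_hT/r\qquad\text{for an integer }1\le c_h\le r. \]

One of $H,H^*$ has a group-like element $h$ of order $q$. Modulo $1-\omega$ we have
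$c_hT/q\equiv p^2\not\equiv0$ and $T\equiv n\equiv0$. Hence $T\ne0$ and $c_h<q$, so $q$ divides
$T$. As $\Tr\sigma=0$, it follows that $\sigma_p\ne\id$.

So one of $H,H^*$, say $H$, has a group-like element $h$ of order $p$. Put $Q=Q_h$. The number
$\Tr(\sigma_q|Q)$ is congruent to $\Tr(\sigma|Q)=0$ modulo every prime above $p$. Since $p$ is
unramified in $\Z[\omega]$, it is divisible by $p$. We use that an operator of finite order whose
trace is non-zero and divisible by the dimension is a scalar. If $c_h<p$, then $n$ divides $T$,
so $\sigma_q=\id$. If $c_h=p$, then $pq$ divides $\Tr(\sigma_q|Q)$, so $\sigma_q$ is the identity
on $Q$ and therefore on $H_Q$. The quotient map $H\to H_Q$ is injective on $Q$. If $h$ has
non-trivial image in $H_Q$, then $\dim H_Q=p\dim Q=n$ and again $\sigma_q=\id$. Otherwise
$Q\to H_Q$ is bijective, so $\sigma$ has trace zero on $H_Q$, contrary to Lemma~\ref{pq}.

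(ii) The integral of a subgroup of order $p^2$ would generate a left ideal of dimension $q$,
contrary to Lemma~\ref{zero}(i). By the same lemma each one dimensional $H^*$-module has a
projective cover of dimension at least $p$. If there are $pq$ of them, they exhaust $H^*$.

(iii) Write $\sigma=(\sigma^2)^k$ with $q\mid k$. By (ii), $g=g_0^k$ and $\alpha_0^k$ have order
dividing $p$. The latter is central in $G(H^*)$, so by (ii) it lies in $\langle\alpha\rangle$ for
any $\alpha$ of order $p$. Now apply (\ref{s4}).
\end{proof}

\section{Averaging and the Grothendieck Ring}\label{sec-aver}
\subsection{The averaging idempotent}
Let $H$ be any Hopf algebra of dimension $n$ and $\cR$ its Grothendieck ring. Taking characters
embeds $\cR_\C$ into $H^*$ as a subalgebra, and the linear extension $x\mapsto x^*$ of duality is
the restriction of the antipode. We regard $H^*$ as a right $\cR_\C$-module, and write $m(M)$ for
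the multiplicity in it of a simple right module $M$.

Define $E\in H$ by requiring that $n\,f(E)$ be the trace of right multiplication by $f$ on $H^*$,
for all $f\in H^*$. By Lemma~\ref{reg}, applied to the identity of $H^*$, this is an idempotent.
It is clearly fixed by $\sigma$. We put
\[ \St=HE,\qquad s=\dim\St,\qquad \tau(V)=\dim EV=\dim\Hom(\St,V). \]
Evaluating the character of $V$ at $E$ gives
\begin{equation}\label{key}
\Tr(x|H^*)=n\,\tau(x)\qquad\forall x\in\cR_\C.
\end{equation}
The left hand side shows that $\tau$ is a trace and vanishes on nilpotent elements. The
definition shows that it takes integer values on $\cR$.

For a ring homomorphism $\chi:\cR\to\C$ we put $\chi^*(x)=\chi(x^*)$ and
\[ f_\chi=\sum_V\chi(V^*)\chi(P_V), \]
the sum being over the simple modules.

\begin{lemma}\label{class}
We have $[\St]\,x=x^{**}[\St]$ for all $x\in\cR$. Furthermore, $s=m(\dim)$, and
$n\,\chi(\St)=m(\chi^*)f_\chi$ for every ring homomorphism $\chi:\cR\to\C$.
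\end{lemma}
\begin{proof}
For all modules $V,Y$,
\[ \dim\Hom(\St\otimes V,Y)=\tau(YV^*)=\tau(V^*Y)=\dim\Hom(V^{**}\otimes\St,Y). \]
Hence the projective modules $\St\otimes V$ and $V^{**}\otimes\St$ are isomorphic.

Let $z=\sum_U\chi(P_U)[U]$, summed over the simple modules. Since
$[V\otimes U:U']=\dim\Hom(V^*\otimes P_{U'},U)$, we have $[V]z=\chi(V^*)z$. So $z$ annihilates
every simple right module except $\chi^*$, on which it acts by $f_\chi$. On the other hand,
$\tau(z)=\chi(\St)$, because $\tau(U)$ is the multiplicity of $P_U$ in $\St$. The formula now
follows from (\ref{key}). For $\chi=\dim$ we have $f_\chi=n$, which gives $s=m(\dim)$.
\end{proof}

\begin{lemma}\label{grading}
We have $|f_\chi|\le n$. If equality holds, there is a central $z\in G(H)$ such that
$\chi(V)=\Tr(z|V)$ for all $V$.
\end{lemma}
\begin{proof}
By the Perron--Frobenius theorem, $|\chi(Y)|\le\dim Y$ for all modules $Y$. This proves the
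inequality. In the case of equality, $|\chi(P_V)|=\dim P_V$ for all $V$. Then
$z_V=\chi(V)/\dim V$ has modulus one and is constant on the composition factors of each $P_V$,
hence on blocks. These numbers define a central element $z$. By the triangle inequality, every
composition factor $W$ of $U\otimes V$ has $z_W=z_Uz_V$. Thus $\Delta(z)=z\otimes z$.
\end{proof}

\subsection{Completion at $q$}
Let $K$ be the completion of the maximal unramified extension of $\Q_q$ and $\cO$ its ring of
integers. The maximal ideal is $q\cO$, the residue field $k$ is algebraically closed, and all
finite extensions of $K$ have trivial Brauer group. We identify $\overline K$ with $\C$. Then
$\cO$ contains $1/p$ and the roots of unity of $p$-power order.

If $X\subset G(H^*)$ is an abelian $p$-group and $\psi:X\to\C^*$ a homomorphism, we have the
idempotent $e_\psi=|X|^{-1}\sum_{\beta\in X}\psi(\beta)^{-1}\beta$ of $\cR_\cO$. We write $e$ for
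$e_1$. By freeness, $\dim H^*e_\psi=n/|X|$.

\begin{lemma}\label{local}
Let $H$ be non-semisimple, with $\sigma$ of $p$-power order and $n=|X|\,pq$. Let
$\chi:\cR\to\cO$ be a ring homomorphism with $\chi(x^{**})=\chi(x)$, and let $\psi$ be its
restriction to $X$. Then $e_\psi\cR_\cO e_\psi$ is a local ring, and its residue map is $\chi$
modulo $q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lift}, this ring contains a primitive idempotent $\epsilon$ with $\chi(\epsilon)=1$
and $\epsilon^{**}=\epsilon$. The dimension of $H^*\epsilon$ is divisible by $p$ by
Lemma~\ref{zero}(i), applied to $H^*$. By (\ref{key}) it equals $n\tau(\epsilon)\in q\cO$. So it
is at least $pq=\dim H^*e_\psi$, and $\epsilon=e_\psi$.
\end{proof}

\begin{prop}\label{corner}
Let $H$ be non-semisimple of dimension $p^2q$ and let $X$ have order $p$. Suppose that some
simple module does not belong to $X$. Then the right module $e\cR_\C$ is the direct sum of
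$\dim$ and of pairwise non-isomorphic simple modules $M_1,\dots,M_r$, $r\ge1$. The $M_i$ are
Galois conjugate over $K$ and satisfy $\dim M_ie=1$. In particular, $e\cR_\C e\cong\C^{r+1}$.
\end{prop}
\begin{proof}
By Proposition~\ref{order} and Lemma~\ref{local}, $A=e\cR_\cO e$ is local. Let $J$ be its radical.
The idempotent $[H]/n$ lies below $e$ and differs from it by assumption. It has rank $s$ on
$H^*$, so $0<s<pq$. Since $p\mid s$ by Lemma~\ref{zero}(i), $s$ is prime to $q$. Hence
$e[\St]=[\St]e$ is a unit of $A$.

We claim that every $x\in e\cR_K$ with $\tau(\cR x)\subset\cO$ lies in $\cR_\cO$. Write $x=y^*$
with $y\in\cR_Ke$. The multiplicity of $P_V$ in the virtual projective module $\St\otimes y$ is
$\tau(Vx)\in\cO$. So $y^{**}[\St]=[\St]y$ lies in $\cR_\cO$. Multiplying on the right by the
inverse of $e[\St]$ proves the claim.

Thus $\tau(\cR x)=0$ implies $x=0$. As $\tau$ vanishes on nilpotent elements,
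$e\cdot\rad\cR_K=0$. So the module $e\cR_\C$ and the algebra $A_K$ are semisimple. The claim also
says that the lattice $A$ is its own dual with respect to the form $\tau(xy)$.

Write $A_K=\prod_v\mathrm{Mat}_{a_v}(K_v)$ with finite extensions $K_v$ of $K$. Since $A/J=k$, we
can choose bases in which the elements of $A$ are integral matrices with upper triangular
reduction. The elements of $J$ then have strictly upper triangular reduction. Let $B\supset A$ be
the order of all integral elements with upper triangular reduction. The eigenvalues of any
$x\in BJ$ have positive valuation. By (\ref{key}), $n\tau(x)\in q\cO$, so $\tau(x)\in\cO$,
because $q$ divides $n$ only once. Therefore $B$ is contained in the dual lattice of $J$, and
$B/A$ has length at most that of $A/J$, which is one. Reducing the diagonal entries maps $B$ onto
$k^{\sum a_v}$ and $A$ onto the scalars. Hence $\sum_va_v\le2$.

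One factor of $A_K$ is the copy of $K$ given by $\dim$. There is another one, since
$m(\dim)=s<\dim H^*e$. So $A_K=K\times K_1$ with a field $K_1$, and the proposition holds with
$r=[K_1:K]$.
\end{proof}

\begin{rema}
1. The passage from a non-degenerate trace to semisimplicity also occurs in
\cite[Subsection 3.3]{Mu}. The additional information comes from non-degeneracy over $\cO$.

2. The conclusion is the analogue of the theorem of Hanaki and Uno \cite{HU} that an association
scheme of prime order is commutative, with algebraically conjugate non-trivial characters.
\end{rema}

\section{Tensoring with a Character}\label{sec-orb}
In this section $H$ is non-semisimple of dimension $n=p^2q$, $\alpha$ is a character of order
$p$, and $X=\langle\alpha\rangle$. We abbreviate $\sL=\sL_\alpha$ and $\sR=\sR_\alpha$.

\subsection{Left and right orbits}
\begin{prop}\label{orbits}
For every simple module $V$, the sets of isomorphism classes $\{\alpha^i\otimes V\}$ and
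$\{V\otimes\alpha^i\}$ coincide. Thus $e$ is central in $\cR_\C$.
\end{prop}
\begin{proof}
We may assume that Proposition~\ref{corner} applies. The group $X\times X$ acts on the simple
modules by tensoring on the two sides. The number of its orbits is $\dim e\cR_\C e=r+1$. Let $N$
be the number of orbits whose stabilizer is contained in $X\times1$. The orbit $X$ is not among
them, so $N\le r$. For $\psi\ne1$ we have
\[ N=\dim e\cR_\C e_\psi=r\dim M_1e_\psi. \]
Hence $N=0$ or $N=r$. Duality exchanges left and right. So if $N=0$, no stabilizer is contained
in either factor, and the proposition follows.

Suppose that $N=r$. By duality all orbits other than $X$ are then free. For $V$ in such an orbit
we have $n>p^2\dim V\dim P_V\ge p^2\dim P_\one\ge p^3$, so
\begin{equation}\label{qp} q>p. \end{equation}
All spaces $M_ie_\psi$ are one dimensional, and $\dim M_i=p$. The right module $e_\psi\cR_\C$ has
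dimension $1+rp$. Its composition factors are therefore $M_1,\dots,M_r$ and a one dimensional
module $\chi_\psi$. Counting eigenvalues of $\alpha$ shows that $\chi_\psi$ restricts to $\psi$
on $X$. We have now found all simple $\cR_\C$-modules. In particular, $\chi_\psi$ is invariant
under the double dual, and
\[ m(\chi_\psi)=pq-\sum_im(M_i)=s. \]
Since $\cR$ is a free left $\Z[X]$-module, the traces of $x\in\cR$ on the spaces $e_\psi\cR_\C$
are the values at $\psi$ of a single element of $\Z[X]$. Hence the $\chi_\psi$ with $\psi\ne1$
are Galois conjugates of each other, and
\[ \chi_\psi(x)-\dim x\in(1-\zeta)\Z[\zeta]\qquad\forall x\in\cR. \]
Let $z=\sum V^*P_V$, where $V$ runs over representatives of the left orbits. Then $\dim z=pq$ and
$f_{\chi_\psi}=p\chi_\psi(z)$. By Lemmas~\ref{class} and~\ref{grading}, the number
\[ c_\psi=\frac{f_{\chi_\psi}}{pq}=\frac{\chi_\psi(z)}{q}=\frac{p\,\chi_\psi(\St)}{s} \]
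satisfies $|c_\psi|\le p$. The last expression is integral at the primes above $q$, so the middle
one shows that $c_\psi\in(1-\zeta)\Z[\zeta]$.

Let $y\in\cR$ be central. By Lemma~\ref{local}, the scalar by which $y$ acts on $M_1$ is
congruent both to $\chi_\psi(y)$ and to $\dim y$. Thus
\begin{equation}\label{cong} \chi_\psi(y)\equiv\dim y\pmod{q\cO}. \end{equation}
We deduce that $|c_\psi|=p$. If $p=2$, a power of $[\St]$ is central by Lemma~\ref{class}. So
$c_\psi$ is a non-zero even integer, and $|c_\psi|=2$.

If $p$ is odd, $y=\alpha^j[\St]$ is central, with $j$ as in Proposition~\ref{order}(iii). As
(\ref{cong}) holds for all $\psi$, it holds at every prime above $q$. Hence there are integers
$a_0,\dots,a_{p-1}$ with sum zero such that
\[ \psi(\alpha)^jc_\psi=p+q\sum_ia_i\psi(\alpha)^i \]
for all $\psi$, including $\psi=1$. Summing $|c_\psi|^2\le p^2$ over $\psi$ gives
$q\sum a_i^2\le2p|a_0|$. But $\sum a_i^2\ge\sum|a_i|\ge2|a_0|$. By (\ref{qp}), all $a_i$ vanish.

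So $|f_{\chi_\psi}|=n$, and Lemma~\ref{grading} provides a central group-like element on which
$\alpha$ is non-trivial. Some power $h$ of it has order $p$. The Hopf quotient $H/(h-1)H$ has
dimension $pq$, and $\sigma$ has trace zero on it by Lemma~\ref{zero}(i). This contradicts
Lemma~\ref{pq}.
\end{proof}

From now on we simply speak of orbits. A simple module is called free or fixed according as its
orbit has $p$ elements or one.

\begin{coro}\label{div}
If $p$ is odd, then $p$ divides $\dim P_V$ for every simple $V$.
\end{coro}
\begin{proof}
By Propositions~\ref{order}(iii) and~\ref{orbits}, $V^{**}$ lies in the orbit of $V$. So $V$ is
stable under some $\sigma\sL^i$, and Lemma~\ref{zero}(i) applies.
\end{proof}

\subsection{Fixed modules}
Let $V$ be a fixed simple module. There are linear automorphisms $\theta_\sL,\theta_\sR$ of $V$
with $\theta_\sL^p=\theta_\sR^p=1$ and
\[ \theta_\sL\,x=\sL(x)\,\theta_\sL,\qquad\theta_\sR\,x=\sR(x)\,\theta_\sR\qquad\forall x\in H. \]
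By Schur's lemma they commute up to a $p$-th root of unity. We call $V$ commuting if this root of
unity is $1$. For an orbit $O$ and a module $Y$ we write $[Y:O]=\sum_{U\in O}[Y:U]$.

\begin{lemma}\label{heis}
Let $V$ be fixed and not commuting. Then $p$ divides $\dim V$, and $p$ divides $[U\otimes V:O]$
for every orbit $O$ and every $U\in O$.
\end{lemma}
\begin{proof}
The operator $\theta_\sR$ permutes the $p$ eigenspaces of $\theta_\sL$ cyclically, which proves
the first claim. If $U$ is free, the second follows from
$U\otimes V\otimes\alpha\cong U\otimes V$.

Let $U$ be fixed. Since $(\sR\otimes\sL^{-1})\Delta=\Delta$, the operator
$\theta_\sR\otimes\theta_\sL^{-1}$ is a module automorphism of $U\otimes V$. Its $p$ eigenspaces
are permuted cyclically by $1\otimes\theta_\sR$, which implements $\sR$. So they have the form
$Y\otimes\alpha^i$, and all contain $U$ with the same multiplicity.
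\end{proof}

The next proof exchanges the action and the coaction in a biproduct. This is a simple instance
of the partial dualization of \cite{BLS}.

\begin{lemma}\label{biprod}
If there is $g\in G(H)$ of order $p$ with $\alpha(g)\ne1$, then no fixed simple module is
commuting.
\end{lemma}
\begin{proof}
We may assume $\alpha(g)=\zeta$. By \cite{R85}, $H$ is the biproduct of $\C\langle g\rangle$ with
the algebra $B$ of fixed points of $\sR$. Let $a=\ad(g)|_B$ and $b=\sL|_B$. For a joint
eigenvector write $a(x)=\zeta^{|x|_a}x$ and $b(x)=\zeta^{|x|_b}x$. Then $B$ is a Hopf algebra
for the braiding $c(x\otimes y)=\zeta^{|x|_b|y|_a}y\otimes x$.

With the same product and the coproduct $c^{-1}\Delta_B$, it is a Hopf algebra for the braiding
$c^{-1}(x\otimes y)=\zeta^{-|x|_a|y|_b}y\otimes x$, see \cite{Ma}. This is the braiding of a
Yetter--Drinfeld module over a cyclic group $\langle g'\rangle$ of order $p$, where $g'$ acts by
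$b$ and $x$ has degree $g'^{-|x|_a}$. Let $H'$ be the resulting biproduct. It has dimension
$p^2q$ and is not semisimple, since $B$ is not. It has a character $\alpha'$ which extends the
counit of $B$ and maps $g'$ to $\zeta$. On $B$ we have $\sR_{\alpha'}=\id$ and
$\sL_{\alpha'}=a^{-1}$.

Let $V$ be fixed and commuting. The image of $B$ in $\End_\C(V)$ is the commutant of
$\theta_\sR$. So the eigenspaces of $\theta_\sR$ are pairwise non-isomorphic simple $B$-modules,
and $g$ permutes them cyclically. Let $V_0$ be one of them. It is not $a$-stable. It is
$b$-stable, because $\theta_\sL$ preserves it. Hence it extends to a simple $H'$-module $V'$. All
modules $V'\otimes\alpha'^i$ restrict to $V_0$ on $B$, but $\alpha'\otimes V'$ does not. This
contradicts Proposition~\ref{orbits} for $H'$.
\end{proof}

\begin{lemma}\label{degen}
Let $p$ be odd, $\alpha=\alpha_0$ and $\alpha_0(g_0)=1$. If $V$ is fixed and commuting, then
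$\dim P_V\ge p^2$, with equality only if $V$ is projective.
\end{lemma}
\begin{proof}
With $g,j$ as in Proposition~\ref{order}(iii), $\sigma$ is implemented on $V$ by
$g\theta_\sL^{-j}\theta_\sR^j$. This commutes with $\theta_\sL$, since $\sL(g)=g$. By
Lemma~\ref{lift}, $P_V=H\epsilon$ for an idempotent $\epsilon$ fixed by both $\sigma$ and $\sL$.

Let $H_i$ be the $\zeta^i$-eigenspace of $\sL$ and $\pi_i$ the projection onto it. Choose $x\in H$
with $\alpha^l(x)=\zeta^{il}$ for all $l$. Since $S^{-1}(x_{(2)})\sL^l(x_{(1)})=\alpha^l(x)1$, we
have $S^{-1}(x_{(2)})\pi_i(x_{(1)})=1$. Hence $H_i\epsilon\ne0$ for every $i$.

By Lemma~\ref{zero}(i), all $\sigma\sL^l$ have trace zero on $H\epsilon$. So $\sigma$ has trace
zero on each $H_i\epsilon$, and every $p$-th root of unity occurs there as an eigenvalue. Thus
$\dim P_V\ge p^2$. In the case of equality, the vectors fixed by $\sigma$ and $\sL$ form a line.
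Both automorphisms fix $\lambda$ by (\ref{naka}), so $P_V$ is simple by Lemma~\ref{zero}(ii).
\end{proof}

\section{Proof of the Main Theorem}\label{sec-proof}
\subsection{The counting argument}\label{ss-count}
Let $H$ be non-semisimple of dimension $n=p^2q$, and suppose that $X=G(H^*)$ has order $p$. Let
$\rho$ be the number of orbits. If $\rho=1$ then $H^*$ is pointed, so we assume $\rho>1$. Choose
a module $V_O$ in each orbit $O$ and put $P_O=P_{V_O}$. The elements $e[V_O]$ form a basis of the
ring $e\cR_\cO$, which is local by Lemma~\ref{local}. A module $V$ acts on it with trace
\[ t(V)=\sum_O[V_O\otimes V:O]\ \ge0. \]
By locality, $t(V)\equiv\rho\dim V$ modulo $q$. Each term of the sum is at most $\dim V$, and the
term $O=X$ vanishes if $V$ is simple and not in $X$. Therefore
\begin{equation}\label{tu}
t(V_O)=\rho\dim V_O-q\,u_O\qquad\text{with an integer }u_O\ge1\quad(O\ne X).
\end{equation}
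We have $[H]=\sum_V\dim P_V\,[V]$, and $t(H)=n$ because $[H]/n$ acts as an idempotent of rank
one. Inserting (\ref{tu}) we obtain
\begin{equation}\label{sum}
\sum_{O\ne X}|O|\,u_O\dim P_O=p^2(\rho-1).
\end{equation}
The sum has $\rho-1$ terms. So if all terms are at least $p^2$, they all equal $p^2$. In that
case we call $H$ \emph{tight}.

Define the weight of an orbit by $w_O=|O|\dim V_O\dim P_O/p^2$. Then $\sum_Ow_O=q$, and
$w_X=\dim P_\one/p$ is a positive integer. Since $V_O^*\otimes P_O$ contains $p/|O|$ of the
modules $P_\beta$, $\beta\in X$, we have $w_O\ge w_X$ for all $O$. If $H$ is tight, then
$\dim V_O=u_Ow_O$ and $t(V_O)=u_O(\rho w_O-q)$ for $O\ne X$. The numbers $\rho w_O-q$, $O\ne X$,
are thus non-negative, and their sum is $q-\rho w_X$. Hence
\begin{equation}\label{weights}
q\le\rho\,w_O<2q\qquad(O\ne X).
\end{equation}

\begin{lemma}\label{small}
If no $P_O$ with $O\ne X$ has a one dimensional composition factor, then $\dim P_\one=p$.
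\end{lemma}
\begin{proof}
By Lemma~\ref{block}, $p^2w_X$ divides $p^2q$, and $w_X<q$.
\end{proof}

\begin{prop}\label{end}
If $H$ is tight and some orbit $O\ne X$ has weight one, then $H$ is pointed.
\end{prop}
\begin{proof}
By (\ref{weights}), $\rho\ge q$. The weights are at least one and have sum $q$, so $\rho=q$ and
all weights equal one. In particular $\dim P_\one=p$. For a simple $V\notin X$ we have
$1<\dim V\le\dim P_V$, so weight one forces $V$ to be fixed and projective of dimension $p$.
Consequently the $P_\beta$ have only one dimensional composition factors, and
$V^*\otimes V\cong\bigoplus_{\beta\in X}P_\beta$.

Thus $\bigoplus_VV^*\otimes P_V$, summed over all simple modules, consists of $n$ composition
factors from $X$. Its trace on $e\cR_\C$ is $qn$. By Proposition~\ref{corner}, this trace is the
sum of the numbers $f_\chi$ over the $q$ homomorphisms $\chi:\cR\to\C$ with $\chi(\alpha)=1$. By
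Lemma~\ref{grading} we get $q$ group-like elements in the kernel of $\alpha$. By
Lemma~\ref{zero}(iii), $\alpha(g_0)\ne1$. So $|G(H)|\ge pq$, and Proposition~\ref{order}(ii)
applies.
\end{proof}

\subsection{Odd $p$}
Suppose that $p$ is odd and that neither $H$ nor $H^*$ is pointed. By Proposition~\ref{order}
and (\ref{s4}) we may assume, after dualizing, that $\alpha=\alpha_0$ has order $p$ and generates
$X=G(H^*)$.

First, $H$ is tight. For a free orbit the term in (\ref{sum}) is at least $p^2$ by
Corollary~\ref{div}. For a fixed module which is not commuting, Lemma~\ref{heis} and (\ref{tu})
give $p\mid u_O$, and Corollary~\ref{div} applies again. By Lemma~\ref{biprod}, a commuting
module can only occur if $\alpha_0(g_0)=1$, and then Lemma~\ref{degen} gives the bound. So all
terms equal $p^2$, and every simple $V\notin X$ is of one of three kinds:
\begin{itemize}
\item[(a)] $V$ is fixed and not commuting, $\dim V=\dim P_V=p$, and the weight is $1$.
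\item[(b)] $V$ is fixed and commuting, $\dim V=\dim P_V=p^2$, and the weight is $p^2$.
\item[(c)] $V$ is free, $\dim P_V=p$, $t(V)=\rho\dim V-q$, and the weight is $\dim V\le p$.
\end{itemize}
Kind (a) is excluded by Proposition~\ref{end}. If (b) occurs, then (c) does not, by
(\ref{weights}). Lemma~\ref{small} then gives $\dim P_\one=p$, so $\alpha_0(g_0)\ne1$ by
Lemma~\ref{zero}(iii), and (b) is impossible after all. So every $V\notin X$ is of kind (c). Its
weight is at least two, whence $1<\rho<q$.

Next we show that $\alpha$ commutes with all simple modules. For each simple $U$ there is a
non-zero residue $k_U$ modulo $p$ with $\alpha\otimes U\cong U\otimes\alpha^{k_U}$. Suppose
$k_V\ne1$. The operation $Y\mapsto\alpha\otimes Y\otimes\alpha^{-k_Uk_V}$ fixes $U\otimes V$ and
permutes the orbit $O$ of $U$ transitively. So $[U\otimes V:O]$ is divisible by $p$, and it is
at most $\dim V$. If $\dim V=p$, we get $p\mid\rho p-q$. If $\dim V<p$, we get $t(V)=0$, that is
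$\rho\dim V=q$. Both are impossible.

By Proposition~\ref{order}(iii), all simple modules are therefore $\sigma$-stable. None of them
is projective, since it would be stable under $\nu=\sigma\sL_\alpha$ and hence fixed. So all have
dimension less than $p$.

Let $\tilde H=H\rtimes\langle G\rangle$, where $G$ is group-like of order $p$ and
$GxG^{-1}=\sigma(x)$. This is a non-semisimple Hopf algebra of dimension $p^3q$ whose squared
antipode is $\ad(G)$. Its simple modules are the $p$ extensions of each simple $H$-module.
Extend $\alpha$ by $\alpha(G)=1$, and let $\beta$ be the extension of the counit with
$\beta(G)=\zeta$. The group $\tilde X=\langle\alpha,\beta\rangle$ has order $p^2$ and acts freely
on the simple $\tilde H$-modules, with $\rho$ orbits. Put $d_l(Y)=\Tr(G^l|Y)$. These are
homomorphisms from the Grothendieck ring $\tilde\cR$ to $\cO$.

The group $\tilde X$ is central in $\tilde\cR$. This is clear for $\beta$. For a simple $U$ we
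have $\alpha\otimes U\otimes\alpha^{-1}\cong U\otimes\beta^i$ for some $i$. Since $\dim U<p$, we
have $d_1(U)\ne0$, and applying $d_1$ gives $\beta^i=1$.

Now fix a simple $H$-module $V\notin X$ and write $P_V=H\epsilon$ with
$\sigma(\epsilon)=\epsilon$. Letting $G$ act by $\sigma$ makes $P_V$ and $V$ into
$\tilde H$-modules. By Lemma~\ref{zero}(i), each $\zeta^j$ occurs exactly once as an eigenvalue
of $G$ on $P_V$. Hence $d_l(V)=\sum_jv_j\zeta^{jl}$ with $v_j\in\{0,1\}$. Put
\[ T_j=\sum_U\sum_{i=0}^{p-1}\,[U\otimes V:\alpha^i\beta^j\otimes U]\ \ge0, \]
where $U$ runs over representatives of the $\tilde X$-orbits. Then $\sum_jT_j=t(V)$. If $\psi_l$
denotes the restriction of $d_l$ to $\tilde X$, the trace of $V$ on $e_{\psi_l}\tilde\cR_\cO$ is
$\sum_jT_j\zeta^{jl}$. This ring has rank $\rho$, and it is local by Lemma~\ref{local} applied to
$\tilde H$. So
\[ \sum_jT_j\zeta^{jl}\equiv\rho\sum_jv_j\zeta^{jl}\pmod{q\cO}\qquad\forall l, \]
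which means $T_j\equiv\rho v_j$ modulo $q$. Since $0\le\rho v_j<q$, we conclude that
$T_j\ge\rho v_j$. Summing over $j$ gives $t(V)\ge\rho\dim V$, contrary to (\ref{tu}). This proves
Theorem~\ref{main} for odd $p$.

\subsection{The prime $p=2$}
Let $H$ be non-semisimple of dimension $4q$. By \cite{CN} we may assume that $G(H)$ and $G(H^*)$
have order at most two. Then $\nu$ has $2$-power order, so simple projective modules have even
dimension by Lemma~\ref{zero}(i). Since the top and the socle of $P_V$ have the same dimension,
we obtain:
\begin{itemize}
\item[($*$)] If $\dim V>1$ and $\dim P_V\le4$, then $\dim P_V\in\{2,4\}$ and $P_V$ has no one
dimensional composition factor.
\end{itemize}

\begin{lemma}\label{uni}
The groups $G(H)$ and $G(H^*)$ are not both trivial.
\end{lemma}
\begin{proof}
Assume that they are. Then $\sigma^2=\id$, $\nu=\sigma$ and $\lambda\circ S=\lambda$. Let
$\epsilon\in H$ be an idempotent with $S(\epsilon)=\epsilon$. By (\ref{naka}), the form
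$b(x,y)=\lambda(S(x)y)$ is non-degenerate on $H\epsilon$. It satisfies $b(x,y)=b(y,\sigma x)$, so
it is non-degenerate and alternating on the $(-1)$-eigenspace of $\sigma$, cf.\ \cite{Ng04}. By
Lemma~\ref{zero}(i), this eigenspace has half the dimension of $H\epsilon$. Thus
\begin{equation}\label{four} 4\mid\dim H\epsilon. \end{equation}
The same holds in $H^*$. By Lemma~\ref{lift}, $4$ divides $\dim P_\one$.

We claim that $\dim P_\one\ne4$. The argument is adapted from \cite[Section 4]{Et}. Since
$\Ext^1(\one,\one)=0$, a projective cover of dimension four would have composition factors
$\one,W,\one$ with $\dim W=2$. The operator $\sigma$ acts by $1$ on the top and on the socle and
has trace zero, so it acts by $-1$ on $W$. Hence $\sigma$ is the identity on $H_W$, which is
therefore semisimple. Applying (\ref{four}) to the normalized integral of $H_W^*\subset H^*$
gives $\dim H_W=q$. So $H_W$ is commutative \cite{Zhu}, although it has the simple module $W$.
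This proves the claim. As $\dim P_\one\le\dim V\dim P_V$, there is no projective module of
dimension two.

By Lemma~\ref{lift} there is a primitive idempotent $\epsilon=\epsilon^*$ in $\cR_\cO$ on which
the homomorphism $\dim$ takes the value $1$. By (\ref{four}) and (\ref{key}), $4q$ divides
$\dim H^*\epsilon$. Thus $\epsilon=1$ and $\cR_\cO$ is local. The derivation of (\ref{tu}) and
(\ref{sum}) now applies with $X$ trivial and $e=1$. By ($*$), all terms in (\ref{sum}) are at
least $4$. Hence $\dim P_V=4$ for all $V\ne\one$. By ($*$) and Lemma~\ref{block}, all composition
factors of $P_\one$ are trivial. This contradicts $\Ext^1(\one,\one)=0$.
\end{proof}

After dualizing we may thus assume that $X=G(H^*)=\langle\alpha\rangle$ has order two and that
$H^*$ is not pointed, so that Subsection~\ref{ss-count} applies.

We first show that $\dim P_\one=2$. If some fixed simple module has a projective cover of
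dimension two, its weight is one, so $w_X=1$. Otherwise ($*$) gives $|O|\dim P_O\ge4$ for all
$O\ne X$. Then (\ref{sum}) gives equality, and ($*$) and Lemma~\ref{small} yield
$\dim P_\one=2$ again.

By Lemma~\ref{zero}(iii), $\alpha_0=\alpha$ and $\alpha(g_0)=-1$. By Lemmas~\ref{biprod}
and~\ref{heis}, $u_O$ is even for every fixed module. So $H$ is tight, and every simple
$V\notin X$ is projective of dimension two. Being $\nu$-stable, it satisfies
$V^{**}\cong\alpha\otimes V$.

One of these modules is fixed. Indeed, if $V$ is free, then
$V^*\otimes V\cong P_\one\oplus V'$ with a simple module $V'\notin X$. The left hand side is
$\sigma$-stable, hence so is $V'$, and therefore $V'\cong\alpha\otimes V'$. A fixed module has
weight one, so $H$ is pointed by Proposition~\ref{end}. Theorem~\ref{main} is now proved in all
cases.

\section{Applications}\label{sec-appl}
We recall the list of \cite{AN}. Let $\Gamma=\langle a\rangle\times\langle b\rangle$, with $a$ of
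order $p$ and $b$ of order $q$, and fix a primitive $q$-th root of unity $\omega$. For each
primitive $p$-th root of unity $\eta$ there are four Hopf algebras generated by the group
$\Gamma$ and an element $x$ with $axa^{-1}=\eta x$ and $\Delta(x)=x\otimes1+g\otimes x$:
\[ \begin{array}{llll}
(1) & g=a, & bxb^{-1}=x, & x^p=0,\\
(2) & g=a, & bxb^{-1}=\omega x, & x^p=0,\\
(3) & g=ab, & bxb^{-1}=x, & x^p=0,\\
(4) & g=ab, & bxb^{-1}=x, & x^p=1-g^p.
\end{array} \]
Every pointed non-semisimple Hopf algebra of dimension $p^2q$ is isomorphic to exactly one of
these. In all of them $S^2$ has order $p$. The duals of (1), (2), (3) are pointed, and those of
(4) are not. In the following statement $q=2$ is allowed again.

\begin{coro}
For distinct primes $p,q$ there are exactly $5(p-1)$ isomorphism classes of non-semisimple Hopf
algebras of dimension $p^2q$, namely (1)--(4) and the duals of (4). In particular, there are only
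finitely many isomorphism classes of Hopf algebras of this dimension.
\end{coro}
\begin{proof}
Combine the list with Theorem~\ref{main}. The semisimple Hopf algebras of a given dimension are
finite in number by \cite{St}.
\end{proof}

\begin{rema}
1. The odd dimensions below $100$ covered by the corollary are $45$, $63$, $75$ and $99$.

2. The identity (\ref{key}) and Lemmas~\ref{class} and~\ref{grading} hold in every dimension. The
shape of $n$ enters through Lemma~\ref{local}, where an idempotent of rank $pq$ cannot split, and
through (\ref{sum}), where the available lower bounds are exactly the average. Neither step
carries over as it stands to dimension $p^3q$, and we make no claim about that case.
\end{rema}

\end{document}
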